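\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PA}{\mathsf{PA}}

\title{Robust Cooperation in the Prisoner's Dilemma:\\ A Four-Step Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barasz et al.\ showed that the proof-searching agents FairBot and PrudentBot are unexploitable and cooperate with one another, however they are implemented. We give a shorter proof that does not assume L\"ob's Theorem. Its core uses the derivability conditions four times, against seven for the shortest earlier route we know, and we prove that four is the minimum. The same ingredients determine the outcome of every match between modal agents, without the de Jongh--Sambin theorem or Kripke semantics.
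\end{abstract}

\section{Introduction}

How much logic does it take to see that two programs will cooperate, when each insists on first having a proof that the other does? Howard \cite{Howard} and Tennenholtz \cite{Tennenholtz} obtained cooperation in the one-shot Prisoner's Dilemma from programs that recognize exact copies of their own code. Barasz, Christiano, Fallenstein, Herreshoff, LaVictoire and Yudkowsky \cite{BCF} removed the need for exact copies. Their FairBot cooperates when Peano Arithmetic proves that the opponent cooperates, and their PrudentBot also asks for a proof that the opponent defects against DefectBot. Their main result is the following (Theorems 3.1 and 3.2 of \cite{BCF}; the FairBot case is credited there to Slepnev).

\begin{theorem}\label{main}
Let each of \texttt{X} and \texttt{Y} be any implementation of FairBot or of PrudentBot. Then $\PA$ proves that \texttt{X} and \texttt{Y} cooperate with each other. Both are unexploitable, and a PrudentBot defects against CooperateBot.
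\end{theorem}

The proof in \cite{BCF} applies L\"ob's Theorem \cite{Lob} to the conjunction ``both players cooperate'', and Levine's recent survey \cite{Levine} does the same. Bounded versions were developed by Critch \cite{Critch} and mechanized by Duclaux et al.\ \cite{Duclaux}. A lemma of Payor, presented by Critch \cite{Payor}, gives cooperation without L\"ob's Theorem, but for agents with a different decision rule; it does not treat two given FairBots. The shortest complete proof that we know from the literature is therefore the reduction in \cite{BCF}, followed by Kreisel's short proof of L\"ob's Theorem (see Kreisel and Takeuti \cite{KT}, and Jeroslow \cite{Jeroslow} for a precursor).

Our proof dispenses with the conjunction. A FairBot cooperates because a search has succeeded, and a successful search can always be verified, so its cooperation is certain to be noticed by the other player. Let $A$ and $B$ say that the first and the second player cooperate, let $\Box$ denote provability, and let $J$ say ``it is provable that $J$ implies $A$''. Then $\PA$ proves
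\[
J\;\to\;\Box J\;\to\;\Box A\;\to\;B\;\to\;\Box B\;\to\;A ,
\]
one link at a time. This chain is the very proof whose existence $J$ asserts. So $J$ holds, and both players cooperate.

Several ingredients are borrowed. The sentence $J$ and the first two links are Kreisel's. We obtain $J$ by playing an agent against itself, which is the usual proof of the diagonal lemma, or of Curry's paradox \cite{Curry}; the agent resembles CIMCIC of Critch, Dennis and Russell \cite{CDR}. Oesterheld \cite[Proposition 8]{Oesterheld} also passes from one player's cooperation to the other's, in a match between a prover and a simulator, and then cites L\"ob's Theorem.

The gain is modest, and we should say where it stops. We offer no new proof of L\"ob's Theorem, and for a single FairBot facing its own code our argument reduces to Kreisel's. What becomes shorter is the theorem at full strength, for two arbitrary implementations. There the number of appeals to the derivability conditions falls from seven to four, and no proof from those conditions can use fewer.

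Section \ref{formal} lists what we assume, and Section \ref{coop} contains the whole proof of Theorem \ref{main}. The later sections are supplements. Section \ref{modal} reproves the theorem of \cite{BCF} on matches between modal agents, Section \ref{obstacles} proves the lower bound, and Section \ref{open} poses two questions.

\section{Agents in Arithmetic}\label{formal}

We use the framework of \cite{BCF}. An \emph{agent} is a formula of $\PA$ with at most one free variable. The sentence $X(Y)$ results from substituting the G\"odel number of \texttt{Y} into \texttt{X}. We say that \texttt{X} cooperates with \texttt{Y} if this sentence is true, and defects otherwise. The agents \texttt{CooperateBot} and \texttt{DefectBot} satisfy $\PA\vdash CB(Z)$ and $\PA\vdash\neg DB(Z)$ for every \texttt{Z}. The system $\mathsf{PA{+}1}$ adds the axiom $\neg\Box\bot$ to $\PA$, and $\mathsf{PA{+}2}$ further adds $\neg\Box\Box\bot$.

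From now on $\vdash$ means provability in $\PA$, and $\Box\theta$ is $\mathrm{Pr}(\ulcorner\theta\urcorner)$ for the usual $\Sigma_1$ provability predicate. A sentence counts as $\Sigma_1$ if it is provably equivalent to one of that form. We assume the representability of primitive recursive functions and the three derivability conditions \cite[Chapter 2]{Boolos}:
\begin{itemize}
\item[(N)] If $\vdash\theta$, then $\vdash\Box\theta$.
\item[(K)] $\vdash\Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)$.
\item[($\Sigma$)] If $\sigma$ is a $\Sigma_1$ sentence, then $\vdash\sigma\to\Box\sigma$.
\end{itemize}
None of these involves self-reference, and the standard proofs of L\"ob's Theorem rest on them too. By (N) and (K), we may \emph{box} an implication: $\vdash\alpha\to\beta$ gives $\vdash\Box\alpha\to\Box\beta$. As in \cite{BCF}, we use the soundness of $\PA$ to pass from what is provable to what the agents do.

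\begin{definition}
An agent is \emph{unexploitable} if every agent with which it cooperates also cooperates with it.
\end{definition}

\section{Cooperation in Four Steps}\label{coop}

\begin{definition}
An agent \texttt{X} is a \emph{FairBot} if $\vdash X(Z)\leftrightarrow\Box Z(X)$ for every agent \texttt{Z}.
\end{definition}

This covers every implementation of the algorithm in \cite{BCF}. A FairBot is unexploitable: if $X(Z)$ is true, then $Z(X)$ is provable, and hence true.

To analyze two FairBots we bring in a third agent, which takes no part in their match. It depends on a sentence $A$, and it needs no access to its own code.

\medskip
\begin{algorithm}[H]
 \SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
 \Input{An agent \texttt{Z}}
 \Output{$C$ or $D$}
 \eIf{$\PA\vdash Z(Z)\to A$}{return $C$\;}{return $D$\;}
 \caption{\texttt{NotaryBot} for the sentence $A$}
\end{algorithm}
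\medskip

Formally, \texttt{NotaryBot} is $\exists y\,(G(z,y)\wedge\mathrm{Pr}(y))$, where $G$ represents the primitive recursive map $\ulcorner Z\urcorner\mapsto\ulcorner Z(Z)\to A\urcorner$. Let $J$ be the sentence saying that \texttt{NotaryBot} cooperates with itself. Taking \texttt{Z} to be \texttt{NotaryBot} gives
\begin{equation}\label{J}
\vdash J\leftrightarrow\Box(J\to A).
\end{equation}

\begin{lemma}\label{key}
If $\vdash A\leftrightarrow\Box B$ and $\vdash B\leftrightarrow\Box A$, then $\vdash A\wedge B$.
\end{lemma}

\begin{proof}
Both $J$ and $B$ are $\Sigma_1$, since each is equivalent to a boxed sentence. Hence
\begin{align*}
&\vdash J\to\Box J && \text{by ($\Sigma$)},\\
&\vdash J\to\Box A,\quad\text{so }\vdash J\to B && \text{by \eqref{J} and (K)},\\
&\vdash J\to\Box B,\quad\text{so }\vdash J\to A && \text{by ($\Sigma$) for $B$},\\
&\vdash \Box(J\to A),\quad\text{so }\vdash J && \text{by (N) and \eqref{J}}.
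\end{align*}
The last three lines give $\vdash A\wedge B$.
\end{proof}

\begin{theorem}\label{FB}
If \texttt{X} and \texttt{Y} are FairBots, equal or not, then $\vdash X(Y)\wedge Y(X)$.
\end{theorem}

\begin{proof}
Take $A=X(Y)$ and $B=Y(X)$ in Lemma \ref{key}.
\end{proof}

\begin{remark}
The players may use different formal systems. Suppose that $\vdash A\leftrightarrow\Box_1B$ and $\vdash B\leftrightarrow\Box_2A$, where $\Box_1,\Box_2$ are the usual provability predicates of two recursively axiomatized extensions of $\PA$. Each satisfies (N), (K) and ($\Sigma$). Build \texttt{NotaryBot} from $\Box_2$, and read the third line of the proof with $\Box_1$ and the others with $\Box_2$. Again $\vdash A\wedge B$. The two systems are never compared, and they may contradict each other.
\end{remark}

We turn to the agent that also screens its opponent against \texttt{DefectBot}.

\begin{definition}
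An agent \texttt{X} is a \emph{PrudentBot} if, for every agent \texttt{Z},
\[
\vdash X(Z)\leftrightarrow\Box Z(X)\wedge\Box\big(\neg\Box\bot\to\neg Z(DB)\big).
\]
\end{definition}

\begin{theorem}\label{PB}
Let \texttt{X} be a PrudentBot. Then \texttt{X} is unexploitable, $\vdash X(Y)\wedge Y(X)$ for every FairBot or PrudentBot \texttt{Y}, and $\mathsf{PA{+}2}\vdash\neg X(CB)$.
\end{theorem}

\begin{proof}
The first conjunct of the definition gives unexploitability, as it did for FairBots.

If \texttt{Z} is a FairBot or a PrudentBot, then $\vdash Z(DB)\to\Box DB(Z)$. Boxing $\vdash DB(Z)\to\bot$ turns this into $\vdash Z(DB)\to\Box\bot$. By contraposition and (N), the second conjunct is provable for such \texttt{Z}. Therefore $\vdash X(Y)\leftrightarrow\Box Y(X)$ and $\vdash Y(X)\leftrightarrow\Box X(Y)$, and Lemma \ref{key} applies.

Finally, $\vdash(\neg\Box\bot\to\neg CB(DB))\to\Box\bot$. Boxing gives $\vdash X(CB)\to\Box\Box\bot$. The sentence $\Box\Box\bot$ is false, and it is refuted by an axiom of $\mathsf{PA{+}2}$.
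\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Modal Agents}\label{modal}

The other principal result of \cite{BCF}, their Theorem 4.7, expresses the outcome of any match between modal agents as a closed modal formula. Its proof cites the existence and uniqueness of fixed points in the provability logic $\mathsf{GL}$. Since the matches are already sentences of arithmetic, we can evaluate them directly. The procedure below is the known evaluation along a linear Kripke frame (see \cite[Chapters 7--8]{Boolos}, and the program accompanying \cite{BCF}); we verify it by one induction on provable implications.

The first two lines of the proof of Lemma \ref{key} show that $\vdash J\to\Box A$ for an arbitrary sentence $A$. Thus $\vdash(\Box A\to A)\to(J\to A)$. Boxing this, and using \eqref{J} and $\vdash J\to\Box A$ once more, gives
\begin{equation}\label{L}
\vdash\Box(\Box A\to A)\to\Box A.
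\end{equation}
By (N), it follows that $\vdash\Box A\to A$ implies $\vdash A$.

A modal formula is \emph{fully modalized} if its variables occur only inside boxes. We read closed modal formulas as sentences of $\PA$.

\begin{lemma}\label{eval}
Let $\varphi_1,\dots,\varphi_r$ be fully modalized formulas in $p_1,\dots,p_r$. There are closed modal formulas $\chi_1,\dots,\chi_r$ such that any sentences $P_j$ satisfying $\vdash P_j\leftrightarrow\varphi_j(P_1,\dots,P_r)$ for all $j$ also satisfy $\vdash P_j\leftrightarrow\chi_j$ for all $j$.
\end{lemma}

\begin{proof}
List the boxed subformulas of the $\varphi_j$ as $b_i=\Box\theta_i$ for $1\le i\le m$, and substitute the $P_j$ for the variables. Each $P_j$, and hence each $\theta_i$, is provably equivalent to a Boolean combination of the $b$'s that depends only on the $\varphi$'s. Say that $\theta_i$ \emph{holds at} $S$ if its combination is true when exactly the $b_l$ with $l\in S$ are true. Put
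\[
S_0=\{1,\dots,m\},\qquad S_{n+1}=\{i\in S_n:\theta_i\text{ holds at }S_n\},
\]
and write $h_n=\Box^n\bot$ and $\beta_n=\bigwedge_{i\in S_n}b_i$. We show by induction that
\[
\text{(a)}\ \vdash h_n\to\theta_i\ \text{ for }i\in S_n,\qquad\qquad
\text{(b)}\ \vdash b_i\to h_n\ \text{ for }i\notin S_n.
\]
Both are trivial for $n=0$. Assume them for $n$. Boxing (a) gives $\vdash h_{n+1}\to\beta_n$. By (b), the assumption $\beta_n\wedge\neg h_n$ makes exactly the $b_l$ with $l\in S_n$ true. Using (a) for the case that $h_n$ holds, we get
\begin{align}
&\vdash\beta_n\to\theta_i&&\text{for }i\in S_{n+1},\label{stay}\\
&\vdash\beta_n\to(\theta_i\to h_n)&&\text{for }i\in S_n\setminus S_{n+1}.\label{leave}
\end{align}
Now \eqref{stay} gives (a) for $n+1$. From \eqref{leave} we get $\vdash\theta_i\to(\Box h_n\to h_n)$, so boxing and \eqref{L} give $\vdash b_i\to h_{n+1}$. For $i\notin S_n$ the same conclusion follows from (b), since $\vdash h_n\to h_{n+1}$ by ($\Sigma$). This completes the induction.

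We have shown that $\vdash b_i\leftrightarrow h_{n+1}$ for $i\in S_n\setminus S_{n+1}$. The sets decrease until they first repeat and are then constant, so $S_{m+1}=S_m$. For $\Theta=\bigwedge_{i\in S_m}\theta_i$ we have $\vdash\Box\Theta\to\beta_m$, and $\vdash\beta_m\to\Theta$ by \eqref{stay}. Hence $\vdash\Theta$, and so $\vdash b_i$ for $i\in S_m$. To obtain $\chi_j$, replace each outermost boxed subformula of $\varphi_j$ by its value, $h_{n+1}$ or $\top$.
\end{proof}

\begin{definition}
An agent \texttt{X} is a \emph{modal agent of rank $k$} if there are a fully modalized formula $\varphi_X$ and modal agents $\texttt X_1,\dots,\texttt X_s$ of rank less than $k$ such that, for every agent \texttt{Z},
\[
\vdash X(Z)\leftrightarrow\varphi_X\big(Z(X),Z(X_1),\dots,Z(X_s)\big).
\]
\end{definition}

In \cite{BCF}, closed modal formulas $\psi_{XY}$ are chosen so that $\mathsf{GL}$ proves
\begin{equation}\label{system}
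\psi_{XY}\leftrightarrow\varphi_X\big(\varphi_Y(\psi_{XY},\psi_{XY_1},\dots,\psi_{XY_t}),\,\psi_{YX_1},\dots,\psi_{YX_s}\big).
\end{equation}

\begin{theorem}
For modal agents \texttt{X} and \texttt{Y}, the sentence $X(Y)$ is provably equivalent to a closed modal formula computed from their modal descriptions. Moreover $\vdash X(Y)\leftrightarrow\psi_{XY}$ for any choice of the $\psi$'s as above.
\end{theorem}

\begin{proof}
Take a finite set of modal agents that contains \texttt{X} and \texttt{Y} and is closed under passing to the lower-rank agents they consult. Over pairs from this set, \eqref{system} is a fully modalized system of equations. The sentences $U(V)$ solve it: apply the definition twice, boxing implications to replace equivalents inside boxes. The $\psi$'s solve it too, since $\mathsf{GL}$ is generated by propositional logic, (N), (K) and \eqref{L}. By Lemma \ref{eval}, both solutions are provably equivalent to the same closed formulas.
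\end{proof}

\section{Obstacles to Further Simplification}\label{obstacles}

Could Theorem \ref{FB} be essentially easier than L\"ob's Theorem? It cannot, because it gives that theorem back at once. Suppose $\vdash\Box E\to E$, so that $\vdash\Box E\leftrightarrow\Box\Box E$. By the diagonal lemma there is an agent \texttt{F} with $\vdash F(F)\leftrightarrow\Box E$, and with $\vdash F(Z)\leftrightarrow\Box Z(F)$ for every other \texttt{Z}. Then $\vdash F(F)\leftrightarrow\Box F(F)$, so \texttt{F} is a FairBot. Theorem \ref{FB} yields $\vdash\Box E$, and hence $\vdash E$.

It remains to ask how few steps will do. Consider modal derivations of $A\wedge B$ from the axioms $A\leftrightarrow\Box B$ and $B\leftrightarrow\Box A$. We allow propositional logic for free. We also allow, for free, any auxiliary constants $J_1,J_2,\dots$ with axioms $J_k\leftrightarrow\varphi_k$, where $J_k,J_{k+1},\dots$ occur in $\varphi_k$ only inside boxes. A \emph{step} is a use of (N), (K) or ($\Sigma$). In ($\Sigma$), the formula $\sigma$ must be equivalent, by free reasoning, to a formula built from boxed formulas with $\wedge$ and $\vee$.

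The reduction in \cite{BCF} takes four steps: it boxes $A\wedge B\to A$ and $A\wedge B\to B$. L\"ob's Theorem then takes five more by the textbook proof, or three by Kreisel's.
\begin{center}
\begin{tabular}{l|ccc|c}
& (N) & (K) & ($\Sigma$) & Total\\ \hline
\cite{BCF} with the textbook proof & 4 & 4 & 1 & 9\\
\cite{BCF} with Kreisel's proof & 3 & 3 & 1 & 7\\
Lemma \ref{key} & 1 & 1 & 2 & 4
\end{tabular}
\end{center}
The saving comes from the implication $B\to\Box A$. It is half of the definition of a FairBot and makes $B$ a $\Sigma_1$ sentence, but the earlier reduction does not use it.

\begin{theorem}\label{lower}
Every derivation of $A\wedge B$ has at least four steps.
\end{theorem}

\begin{proof}
Given a set $T$ of formulas, declare $\Box\theta$ true exactly when $\theta\in T$. This determines truth values for $A,B,J_1,J_2,\dots$ in turn that make their axioms true, and free reasoning preserves truth. Each step produces a line of the form $\Box\theta$, or $\Box(\alpha\to\theta)\to(\Box\alpha\to\Box\theta)$, or $\theta\to\Box\theta$. Call $\theta$ its \emph{head}. The line is true whenever its head belongs to $T$.

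First let $T$ contain every formula except $A$. Then $B$ is false, so some step is false, and its head must be $A$. By symmetry, some step has head $B$.

Next let $T$ be empty. Then $A$ and $B$ are false, while all (K) and ($\Sigma$) steps are true. So there is an (N) step; let the first one have head $\nu$. All earlier lines are true, including $\nu$, so $\nu$ is neither $A$ nor $B$.

Suppose that these three are the only steps, and let $T=\{\nu\}$. Once more $A$ and $B$ are false. We check by induction that every line is true. The step $\Box\nu$ is true. A (K) step is true, since $\alpha$ and $\alpha\to\theta$ cannot both be $\nu$. A ($\Sigma$) step with head $A$ or $B$ has a false antecedent. An (N) step with head $A$ or $B$ cannot occur, since its premise would be an earlier false line. Thus $A\wedge B$ is true, a contradiction.
\end{proof}

\begin{remark}
The same argument shows that deriving $A$ from $A\leftrightarrow\Box A$ takes at least three steps. Kreisel's proof is therefore already optimal for a FairBot playing its own code.
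\end{remark}

\section{Open Problems}\label{open}

\begin{itemize}
\item Theorem \ref{lower} concerns only proofs from the derivability conditions. Is there a simpler proof that uses the concrete structure of $\PA$ proofs, such as the self-referential proof requested in \cite[Open Problem 1]{CDR}?
\item Does a length-bounded form of Lemma \ref{key} lower the proof length at which bounded FairBots \cite{Critch} begin to cooperate?
\end{itemize}

\end{document}
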